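\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Mc{\mathcal{M}}
\def\eps{\varepsilon}
\def\xb{\bar x}

\title{A Martingale Spence--Mirrlees Condition\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the martingale Spence--Mirrlees condition to $\R^d$. The extension
covers the squared return of a rebalanced basket and convex functions of
delta-hedged portfolios. Assuming only that the first marginal has a density,
we prove that all optimal martingale couplings share a single $(d+1)$-nomial
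martingale, from which they differ only by moves that leave the portfolio
value unchanged. For two assets, the maximizer of these convex payoffs is
itself unique and trinomial. For three or more assets it need not be unique.
\end{abstract}

\section{Introduction}

Brenier's theorem \cite{Br91} states that the quadratic transport problem with
an absolutely continuous source has exactly one solution, and that this
solution is a map. The conclusion persists in every dimension under the twist,
or Spence--Mirrlees, condition on the cost.

In martingale optimal transport \cite{HN12,BHP13,GHT14} one optimizes over the
couplings which are laws of martingales. The optimizers are the extremal models
for the price of an exotic option, given the laws of the underlying assets at
two dates. Here mass has to split. The natural substitute for a map is a kernel
which sends each point to the vertices of a simplex, that is, a complete
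one-period market.

On the line this program has been carried out. Beiglb\"ock and Juillet
\cite{BJ16} constructed the binomial left-monotone coupling.
Henry-Labord\`ere and Touzi \cite{HT16} identified strict convexity of
$c_x(x,\cdot)$ as the martingale Spence--Mirrlees condition. Beiglb\"ock,
Henry-Labord\`ere and Touzi \cite{BHT17} showed that it leads to a unique,
binomial optimizer as soon as the first marginal has no atoms.

It is natural to ask what replaces this condition for $d\ge2$ assets. The
positive results in this direction concern special marginals: radial ones in
Lim \cite{Lim20}, and discrete targets in Ghoussoub, Kim and Lim \cite{GKL19}.
The latter authors conjectured a simplex structure for the distance cost.
De March \cite{DM18} disproved this, and showed that in even dimension a
generic smooth payoff admits optimal kernels with $d+2$ points. A different
analogue of Brenier's map, stretched Brownian motion \cite{BBHK20}, is
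available in all dimensions, but it solves a problem which is not linear in the
coupling, and its kernels are typically diffuse.

The present paper proposes an answer. Definition \ref{def:SM} asks that, up to
a function affine in $y$,
\[
\nabla_xc(x,y)=\lambda_x\big(p(x)\cdot(y-x)\big)\,M_x(y-x),
\]
with $\lambda_x$ strictly increasing and $M_x$ a definite matrix. This contains
the one-dimensional condition, and it holds for the variance swap on a basket
with constant weights. Call $G=p(X)\cdot(Y-X)$ the \emph{gain} and put
$Z=\E[Y|X,G]$. For an absolutely continuous first marginal and an arbitrary
second marginal we prove the following.
\begin{itemize}
\item In every dimension, the law of $(X,Z)$ is the same for all optimizers,
and given $X$ the variable $Z$ lives on the vertices of a simplex (Theorem
\ref{thm:main}).
\item In the plane, maximizers of the convex payoffs described in Section
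\ref{sec:SM} satisfy $Y=Z$. Hence the maximizer is unique and concentrated on
three graphs (Theorem \ref{thm:plane}).
\item For $d\ge3$ the passage from $Y$ to $Z$ cannot be avoided, even for these
payoffs and for marginals with densities (Proposition \ref{prop:example}).
\end{itemize}
No irreducibility and no dual attainment is assumed. This is made possible by a
first order condition, Theorem \ref{thm:foc}, which holds for all pairs of
marginals. Our condition on $c$ is sufficient; we do not claim that it is
necessary, nor that the optimizer is independent of the payoff as it is on the
line.

\section{Martingale optimal transport}\label{sec:MOT}

Let $O\subset\R^d$ be open and convex, and let $(X,Y)$ be the coordinates on
$O\times O$. We fix probability measures $\mu,\nu$ on $O$ with finite first
moments and $\mu\preceq\nu$ in convex order. By Strassen's theorem \cite{St65},
the set
\[
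\Mc(\mu,\nu):=\big\{\P:\ X\sim_\P\mu,\ Y\sim_\P\nu,\ \E^\P[Y|X]=X\big\}
\]
is not empty. We write $\P_x$ for the law of $Y$ given $X=x$. Our standing
assumption on the payoff $c:O\times O\to\R$ is that $c$ and $\nabla_xc$ are
continuous, and that $|c(x,y)|\le c_1(x)+c_2(y)$ with continuous
$c_1\in L^1(\mu)$, $c_2\in L^1(\nu)$. We study
\[
\mathbf P:=\sup_{\P\in\Mc(\mu,\nu)}\E^\P[c(X,Y)].
\]
The next result is due to \cite{BHP13} on the line. The present form is a
special case of Zaev \cite[Section 1 and Theorem 2.1]{Za15}.

\begin{Theorem}\label{thm:duality}
The supremum $\mathbf P$ is attained. It equals the infimum of
$\mu(u)+\nu(\psi)$ over all continuous $u\in L^1(\mu)$, $\psi\in L^1(\nu)$ and
bounded continuous $H:O\to\R^d$ such that
\begin{equation}\label{eq:dual}
u(x)+\psi(y)+H(x)\cdot(y-x)-c(x,y)\ge0\qquad\text{on }O\times O.
\end{equation}
\end{Theorem}

As in \cite{Za15,BHT17}, we attach a set $\Gamma$ to each maximizer $\P$. Take
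a minimizing sequence $(u_n,\psi_n,H_n)$ and call $\Delta_n$ the left side of
\eqref{eq:dual}. Then $\Delta_n\to0$ in $L^1(\P)$, and we may assume that the
convergence is almost sure. Put
\[
\Gamma:=\big\{(x,y):\ \Delta_n(x,y)\to0,\ y\in\operatorname{supp}\P_x\big\},
\qquad \Gamma_x:=\{y:(x,y)\in\Gamma\}.
\]
This is a Borel set of full measure. A \emph{spread} of $x$ is a finite family
$y_1,\dots,y_N\in\Gamma_x$ such that $x=\sum_j\rho_jy_j$ for some weights
$\rho_j>0$ of sum one.

For $\mu$-a.e.\ $x$, the set $\Gamma_x$ is dense in the support of $\P_x$, so
the barycenter $x$ lies in the relative interior of
$\operatorname{conv}\Gamma_x$. If $m$ is the centroid of a finite subset of
$\Gamma_x$, then $x+\eps(x-m)\in\operatorname{conv}\Gamma_x$ for small
$\eps>0$. Consequently,
\begin{equation}\label{eq:spread}
\text{for $\mu$-a.e.\ $x$, each finite subset of $\Gamma_x$ is contained in a
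spread of $x$.}
\end{equation}

\begin{Lemma}\label{lem:select}
Let $\mathcal S$ be a Borel set of tuples $(x,(y_j,\rho_j,\eta_j)_{j\le N})$,
where $(y_j)$ is a spread of $x$ with weights $(\rho_j)$ and the $\eta_j$ are
real parameters. Suppose that the projection of $\mathcal S$ on the first
coordinate is not Lebesgue-null. Then $\mathcal S$ has a continuous selection
$x\mapsto(y_j(x),\rho_j(x),\eta_j(x))_j$, defined on a compact set $K$ of
positive Lebesgue measure, with the following property. For each $\eps>0$ there
are affine functions $L_x$, with coefficients bounded over $x\in K$, such that
\begin{equation}\label{eq:basic}
c(x',y)+L_{x'}(y)\le c(x,y)+L_x(y)+\eps
\quad\text{for } x,x'\in K,\ y=y_j(x),\ j\le N.
\end{equation}
\end{Lemma}

\begin{proof}
The Jankov--von Neumann theorem gives a Lebesgue measurable selection. By the
theorems of Lusin and Egorov, there is a compact set $K$ of positive measure on
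which it is continuous and on which $\Delta_n(x,y_j(x))\to0$ uniformly. Take
$L_x(y):=-u_n(x)-H_n(x)\cdot(y-x)$ with $n$ large. Then $\psi_n(y)$ lies
between the two sides of \eqref{eq:basic}.
\end{proof}

Whenever this lemma is used, we write
$Q_x:=\operatorname{conv}\{y_1(x),\dots,y_N(x)\}$.

If \eqref{eq:dual} had a smooth minimizer, differentiation in $x$ would show
that $\nabla_xc(x,\cdot)$ is affine on $\Gamma_x$. This principle appears in
\cite{BJ16,HT16,GKL19}. De March \cite[Theorem 2.2]{DM18} proves it when $\mu$
has absolutely continuous conditional laws on the irreducible components of
\cite{DMT19}. We show that its tangential part needs no such hypothesis. The
proof uses McCann's Jacobian inequality for interpolated gradient maps
\cite{Mc97}; related volume estimates along the faces of a convex function are
due to Caravenna and Daneri \cite{CD10}.

\begin{Theorem}[First order condition]\label{thm:foc}
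For Lebesgue-a.e.\ $x$ the following holds. If $(y_j)$ is a spread of $x$, and
$\Pi_V$ is the orthogonal projection on $V:=\operatorname{span}\{y_j-x\}$, then
$\Pi_V\nabla_xc(x,\cdot)$ coincides with an affine map on $\{y_1,\dots,y_N\}$.
\end{Theorem}

\begin{proof}
If the assertion fails at $x$, there are a spread and numbers $\eta_j$ with
$\sum_j\eta_j=0$ and $\sum_j\eta_jy_j=0$, such that
\[
n:=\sum_j\eta_j\nabla_xc(x,y_j)
\]
is not orthogonal to $V$. As $\sum_j\rho_j(y_j-x)=0$, we may relabel and
rescale so that $n\cdot(y_1-x)>0$ and $|\eta_j|\le\rho_j$. Suppose that this
happens on a set which is not null. We fix a suitable $N$ and apply Lemma
\ref{lem:select}.

Let $\xb\in K$ be a density point of $K$. From now on $n$ denotes the above
vector at $\xb$. Put
\[
\theta:=\frac n{|n|},\qquad e(x):=\frac{y_1(x)-x}{|y_1(x)-x|},\qquad
\kappa:=\theta\cdot e(\xb)>0 .
\]
Let $B_r$ be the open ball of radius $r$ around $\xb$, and $K_r:=K\cap B_r$.
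Fix an integer $k\ge1$ and then a small $r>0$. We use \eqref{eq:basic} with
$\eps=r/k^2$ and write $\gamma_x:=\nabla L_x$. The constant $C$ below depends
neither on $k$ nor on $r$.

\smallskip\noindent\emph{Step 1: the slopes $\gamma_x$ increase in the
direction $n$.} Average \eqref{eq:basic} with the weights
$\rho_j(x)+\eta_j(x)$, which have barycenter $x$. Exchange $x$ and $x'$ and
average with the weights $\rho_j(x')$. Adding the two inequalities and
expanding $c$ in its first variable, we find
\begin{equation}\label{eq:increase}
(\gamma_{x'}-\gamma_x)\cdot(x'-x)\ge n\cdot(x'-x)-\omega(r)|x'-x|-2\eps,
\qquad x,x'\in K_r .
\end{equation}
Here $\omega(r)\to0$ as $r\to0$, and $\omega$ depends only on $c$ and on the
selection.

\smallskip\noindent\emph{Step 2: a convex function which is almost flat along
$e(x)$.} For $x,x'\in K_r$, \eqref{eq:basic} gives $L_{x'}\le L_x+Cr$ on $Q_x$.
Mollify the Lipschitz convex function $\sup_{x\in K_r}L_x$ and add a small
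multiple of $|\cdot|^2$. After increasing $C$, this yields a smooth, uniformly
convex $f:\R^d\to\R$ such that
\begin{equation}\label{eq:f}
L_x\le f\ \text{ on }\R^d,\qquad f\le L_x+Cr\ \text{ on }Q_x,\qquad x\in K_r.
\end{equation}
Let $D(y,x):=f(y)-f(x)-\nabla f(x)\cdot(y-x)\ge0$. Since $\rho_1(x)$ and
$|y_1(x)-x|$ are bounded below on $K$, there is a fixed $s_0>0$ with
$x\pm se(x)\in Q_x$ for $0\le s\le s_0$. For such $s$ and $x\in K_r$,
\begin{equation}\label{eq:flat}
D(x+se(x),x)\le f(x+se(x))+f(x-se(x))-2f(x)\le2Cr.
\end{equation}

\smallskip\noindent\emph{Step 3: a regular field of almost flat directions.}
For a constant $\Lambda\ge8/\kappa^2$, let $a:=\xb+\Lambda r\theta$. Define
$w(x)$ by requiring that $x+w(x)$ minimize
\[
y\longmapsto D(y,x)+|y-a|^2/r .
\]
For $x\in K_r$, test with $y=x+\Lambda r\kappa e(x)$. By \eqref{eq:flat}, the
minimum is at most $2Cr+r(1+\Lambda|\kappa e(x)-\theta|)^2$. Since
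$|\kappa e(\xb)-\theta|^2=1-\kappa^2$, we can fix $\Lambda$, independently of
$k$, so that this is at most $\Lambda^2r(1-\kappa^2/2)$ for all small $r$. In
particular $|x+w(x)-a|\le\Lambda r(1-\kappa^2/4)$. Therefore
\begin{equation}\label{eq:w}
D(x+w(x),x)\le\Lambda^2r,\qquad\theta\cdot w(x)\ge r,\qquad
|w(x)|\le3\Lambda r,\qquad x\in K_r.
\end{equation}

\smallskip\noindent\emph{Step 4: many points of $K$ on one segment.} With
$g:=f+|\cdot-a|^2/r$ and Legendre transforms $f^*,g^*$, we have
$x+w(x)=\nabla g^*(\nabla f(x))$. Thus
\[
S_t(x):=x+tw(x)=\nabla\big((1-t)f^*+tg^*\big)\big(\nabla f(x)\big).
\]
For $0\le t\le1/2$ this map is injective, and
\[
\det DS_t=\det\big((1-t)D^2f^*+tD^2g^*\big)(\nabla f)\,\det D^2f
\ge(1-t)^d\ge2^{-d}.
\]
If $0\le t\le\tau:=1/(6\Lambda)$, then $S_t$ maps $K_{r/2}$ into $B_r$. Hence
\[
\big|\{x\in K_{r/2}:S_t(x)\notin K\}\big|\le2^d\,|B_r\setminus K|=o(r^d).
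\]
Let $t_i:=\tau(k+i)/(2k)$ for $i=0,\dots,k$. For small $r$ the corresponding
$k+1$ exceptional sets do not cover $K_{r/2}$. So there is $x\in K_{r/2}$ such
that all the points $x_i:=x+t_iw$, with $w:=w(x)$, belong to $K_r$.

\smallskip\noindent\emph{Step 5: conclusion.} Apply \eqref{eq:increase} to the
pairs $(x_i,x_{i+1})$, divide by $\tau/(2k)$ and sum. By \eqref{eq:w}, for $r$
small,
\begin{equation}\label{eq:lower}
(\gamma_{x_k}-\gamma_{x_0})\cdot w\ge kr\big(|n|-3\Lambda\omega(r)\big)
-\frac{4k^2\eps}\tau\ge\Big(\frac{k|n|}2-\frac4\tau\Big)r .
\end{equation}
On the other hand, consider the affine function
$t\mapsto L_{x_i}(x+tw)-f(x)-t\nabla f(x)\cdot w$. By \eqref{eq:f} and
\eqref{eq:w}, it is at most $\Lambda^2r$ at $t=0$ and $t=1$, and at least $-Cr$
at $t_i\in[\tau/2,1/2]$. Its slope is therefore bounded in absolute value by
$2(\Lambda^2+C)r/\tau$. So the left side of \eqref{eq:lower} is at most
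$4(\Lambda^2+C)r/\tau$, which is a contradiction for large $k$.
\end{proof}

\section{The martingale Spence--Mirrlees condition}\label{sec:SM}

A square matrix $M$, not necessarily symmetric, is called \emph{definite} if
$z\cdot Mz\ne0$ for all $z\neq0$.

\begin{Definition}\label{def:SM}
The payoff $c$ satisfies the martingale Spence--Mirrlees condition if there is
a Borel map $p:O\to\R^d$ such that, for Lebesgue-a.e.\ $x$, we have $p(x)\ne0$
and
\begin{equation}\label{eq:SM}
\nabla_xc(x,y)=\lambda_x\big(p(x)\cdot(y-x)\big)\,M_x(y-x)+a_x(y),
\qquad y\in O,
\end{equation}
where $\lambda_x$ is a strictly increasing real function, $M_x$ is a definite
matrix and $a_x$ is affine. The associated gain is $G:=p(X)\cdot(Y-X)$.
\end{Definition}

The condition is invariant under $c\mapsto-c$, so it applies to both price
bounds. If $d=1$ and $c_x(x,\cdot)$ is strictly convex, it holds with $p=M=1$
and $\lambda_x(t)=(c_x(x,x+t)-c_x(x,x))/t$, where $\lambda_x(0)$ is any
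subgradient. Thus it contains the condition of \cite{HT16,BHT17}.

Our main examples are of the form
\begin{equation}\label{eq:payoff}
c(x,y)=h\big(\ell_x(y)\big),\qquad\ell_x(y):=\varphi(x)+p(x)\cdot(y-x),
\end{equation}
where $\ell_x(y)$ is the value of a self-financing portfolio. There are two
types.
\begin{itemize}
\item[(A)] \emph{Delta hedges.} Here $\varphi\in C^2$ has an everywhere
definite Hessian, $p=\nabla\varphi$, and $h$ is $C^2$ with $h''>0$ on an open
interval containing the values of $\ell$. Then
\[
\nabla_xc=h'\big(\ell_x(y)\big)\,D^2\varphi(x)(y-x).
\]
\item[(B)] \emph{Squared gains.} Here $\varphi=0$, $h(t)=t^2$, and $p\in C^1$
has an everywhere definite Jacobian matrix. Then
\[
\nabla_xc=2\ell_x(y)\,Dp(x)^{\top}(y-x)-2\ell_x(y)\,p(x).
\]
\end{itemize}
In both cases $p$ is injective, so it has at most one zero, and Definition
\ref{def:SM} is satisfied. For instance, $\exp(x\cdot y-|x|^2/2)$ is of type
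(A). On $O=(0,\infty)^d$, the squared return
\[
c(x,y)=\Big(\sum_{i=1}^dw_i\,\frac{y_i-x_i}{x_i}\Big)^2,\qquad w_i>0,
\]
of a basket with constant weights is of type (B). If the cash weight
$w_0:=1-\sum_{i\ge1}w_i$ is positive, then $-\log(w_0+\sum_iw_iy_i/x_i)$ is of
type (A) up to a function of $x$: take $\varphi(x)=\prod_ix_i^{w_i}$ and
$h=-\log$.

\begin{Theorem}\label{thm:main}
Let $c$ satisfy the martingale Spence--Mirrlees condition, and let $\mu$ be
absolutely continuous. There is a martingale coupling
\[
\P_*(dx,dz)=\mu(dx)\sum_{i=0}^dq_i(x)\,\delta_{T_i(x)}(dz)
\]
with the following properties.
\begin{enumerate}
\item For $\mu$-a.e.\ $x$, the points $T_i(x)$ with $q_i(x)>0$ are affinely
independent, and their gains $p(x)\cdot(T_i(x)-x)$ are distinct.
\item Under every maximizer of $\mathbf P$, the variable $Z:=\E[Y|X,G]$
satisfies
\[
(X,Z)\sim\P_*\qquad\text{and}\qquad p(X)\cdot(Y-Z)=0 .
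\]
\end{enumerate}
In particular, all maximizers give the same law to $(X,G)$, and given $X$ the
gain takes at most $d+1$ values.
\end{Theorem}

The proof rests on an algebraic lemma. Equation \eqref{eq:eigen} below, with a
function of $|z|$ in place of $\lambda(p\cdot z)$, is the one which De March
\cite{DM18} analyzes for distance costs; there it can have $2d$ isolated
solutions. When the level sets are hyperplanes, the martingale constraint
excludes the additional solutions. The rational functions in the proof are
those of the barycentric interpolation formula, cf.\ \cite{SW86}.

\begin{Lemma}\label{lem:algebra}
Let $V\subset\R^d$ be a subspace, and let $z_1,\dots,z_N\in V$ satisfy
$\sum_j\rho_jz_j=0$ with all $\rho_j>0$. Suppose that
\begin{equation}\label{eq:eigen}
\lambda(p\cdot z_j)\,z_j=b+Az_j,\qquad j\le N,
\end{equation}
where $\lambda$ is strictly increasing, $p\in\R^d$, $b\in V$ and $A:V\to V$ is
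linear. If $\sum_j\eta_j=0$ and $\sum_j\eta_jz_j=0$, then for every $t\in\R$
\[
\sum_{j:\,p\cdot z_j=t}\eta_j=0,\qquad\sum_{j:\,p\cdot z_j=t}\eta_jz_j=0 .
\]
\end{Lemma}

\begin{proof}
Let $t_1,t_2,\dots$ be the distinct values of $p\cdot z_j$, and
$\lambda_i:=\lambda(t_i)$. Denote by $m_i,U_i,n_i,W_i$ the sums of
$\rho_j,\rho_jz_j,\eta_j,\eta_jz_j$, respectively, over
$\{j:p\cdot z_j=t_i\}$. Then $m_i>0$ and
\[
(\lambda_i-A)U_i=m_ib,\quad(\lambda_i-A)W_i=n_ib,\quad
p\cdot U_i=t_im_i,\quad p\cdot W_i=t_in_i .
\]
Put $m(s):=\sum_im_i/(s-\lambda_i)$, and define $U(s),n(s),W(s)$ in the same
way. Since $\sum_iU_i=\sum_iW_i=0$,
\[
(s-A)U(s)=m(s)b,\qquad(s-A)W(s)=n(s)b .
\]
For large $s$ the map $s-A$ is invertible, whence $m(s)W(s)=n(s)U(s)$. Taking
the scalar product with $p$ gives the identity of rational functions
\[
\sum_{i\ne k}\frac{m_kn_i\,(t_i-t_k)}{(s-\lambda_i)(s-\lambda_k)}=0 .
\]
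Its residue at $\lambda_i$, divided by $m_i$, is
\[
\sum_{k\ne i}m_k\,\frac{t_i-t_k}{\lambda_i-\lambda_k}
\Big(\frac{n_i}{m_i}-\frac{n_k}{m_k}\Big)=0 .
\]
The difference quotients are positive. Choosing $i$ for which $n_i/m_i$ is
maximal, we see that all these ratios are equal. As $\sum_in_i=0$, they vanish.
Then $W(s)=0$ for large $s$, and so all $W_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\P^1,\P^2$ be two maximizers, possibly equal. We use the averaging
argument of \cite{BJ16,BHT17}: let $\Gamma$ be the set attached to the
maximizer $(\P^1+\P^2)/2$. For $\mu$-a.e.\ $x$, both $\P_x^1$ and $\P_x^2$ are
concentrated on $\Gamma_x$ and have barycenter $x$, and \eqref{eq:spread},
\eqref{eq:SM} and the conclusion of Theorem \ref{thm:foc} hold. Fix such an
$x$.

Let $(y_j)$ be a spread of $x$ and $z_j:=y_j-x$. By Theorem \ref{thm:foc},
$\lambda_x(p(x)\cdot z_j)\,\Pi_VM_xz_j$ is an affine function of $z_j$. Since
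$M_x$ is definite, $\Pi_VM_x$ is invertible on $V$, and \eqref{eq:eigen}
follows.

Call \emph{level} a nonempty set of the form
$\{y\in\Gamma_x:p(x)\cdot(y-x)=t\}$. By \eqref{eq:spread} and Lemma
\ref{lem:algebra}, if a finitely supported signed measure on $\Gamma_x$ has
zero mass and zero first moment, then so has its restriction to each level.
This has two consequences.

First, points taken from the convex hulls of distinct levels are affinely
independent. In particular there are at most $d+1$ levels.

Second, $\P^1_x$ and $\P_x^2$ give the same mass and the same first moment to
each level. Indeed, a probability measure concentrated on a subset of $\R^d$
has its barycenter in the convex hull of that subset. So each $\P_x^i$ can be
replaced by a finitely supported measure on $\Gamma_x$ without changing these
quantities, and we apply the above to the difference.

Thus $(X,Z)$ has the same law under $\P^1$ and $\P^2$. Listing the barycenters
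of the charged levels by increasing gain defines measurable $T_i$ and $q_i$.
Finally, $p(X)\cdot(Z-X)=\E[G|X,G]=G$.
\end{proof}

For the payoffs \eqref{eq:payoff}, the coupling $\P_*$ is itself the unique
solution of a martingale transport problem. Its second marginal $\nu_*$ is the
least law below $\nu$ which produces the value $\mathbf P$.

\begin{Corollary}
Let $c$ be of type {\rm(A)} or {\rm(B)}, and let $\mu$ be absolutely
continuous. Then $\nu_*\preceq\nu$ and $\E^{\P_*}[c]=\mathbf P$. Every
martingale $(X,Y')$ with $X\sim\mu$ and $Y'\sim\nu'\preceq\nu$ satisfies
$\E[c(X,Y')]\le\mathbf P$. In case of equality we have $\nu_*\preceq\nu'$, and
if in addition $\nu'=\nu_*$, then $(X,Y')\sim\P_*$.
\end{Corollary}

\begin{proof}
The first claims hold because $Z$ is a conditional expectation of $Y$ and
$c(X,Z)=c(X,Y)$. By Strassen's theorem, $(X,Y')$ extends to a martingale
$(X,Y',Y)$ with $Y\sim\nu$. Jensen's inequality gives
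$\E[c(X,Y')]\le\E[c(X,Y)]\le\mathbf P$. In case of equality, $(X,Y)$ is a
maximizer, and $p(X)\cdot(Y-Y')=0$ by strict convexity of $h$. Then $G$ is a
function of $(X,Y')$, so $Z=\E[Y'|X,G]$ and $\nu_*\preceq\nu'$. If $Y'$ has the
same law as its conditional expectation $Z$, then $Y'=Z$.
\end{proof}

\section{Uniqueness of the optimal martingale transport}

Theorem \ref{thm:main} leaves only the step from $Z$ to $Y$ undetermined. When
a convex payoff is minimized, this freedom is already present in the plane.
Take $c=(x\cdot(y-x))^2$, let $X$ be uniform on a disc centered at the origin,
and let $X^\perp$ be its rotation by a right angle. If $\xi$ is bounded,
centered, not symmetric and independent of $X$, then $Y=X\pm\xi X^\perp$ are
two different minimizers with the same marginals. Maximizers are more rigid.

\begin{Theorem}\label{thm:plane}
Let $c$ be of type {\rm(A)} or {\rm(B)}, and let $\mu$ be absolutely
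continuous.
\begin{enumerate}
\item For every maximizer $\P$ and $\mu$-a.e.\ $x$, either $\P_x$ is
concentrated on a hyperplane, or $\P_x=\sum_{i=0}^dq_i(x)\delta_{T_i(x)}$.
\item If $d\le2$, then $\nu_*=\nu$, and $\P_*$ is the only maximizer of
$\mathbf P$.
\end{enumerate}
\end{Theorem}

For $d=1$ this is immediate from $p(X)(Y-Z)=0$. So let $d\ge2$, and fix a
maximizer $\P$ with its set $\Gamma$. We need two lemmas. The map $\zeta$ in
the first proof is a variant of Minty's parametrization of a monotone relation
\cite{Mi62}.

\begin{Lemma}\label{lem:full}
For Lebesgue-a.e.\ $x$, no spread of $x$ with affine hull $\R^d$ contains two
distinct points with the same gain.
\end{Lemma}

\begin{proof}
Assume the contrary. Lemma \ref{lem:select} provides spreads $(y_j(x))_{j\le
N}$, $x\in K$, with affine hull $\R^d$, and a fixed index set
$J\supset\{1,2\}$, such that $y_1(x)\ne y_2(x)$ and
\[
\ell_x(y_j(x))=t(x):=\ell_x(y_1(x))\quad\Longleftrightarrow\quad j\in J .
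\]
Let $\xb\in K$ be a density point. We replace $K$ by its intersection with a
small closed ball around $\xb$. All constants below are uniform in
$x,x'\in K$.

\smallskip\noindent\emph{Step 1: exact dual functions.} The sets $Q_x$ contain
a common ball, on which \eqref{eq:basic} gives
$|L_{x'}-L_x|\le C|x'-x|+\eps$. Subtract $L_{\xb}$ from every $L_x$ and take a
pointwise cluster point as $\eps\to0$. We obtain affine functions $L_x$, with
coefficients Lipschitz in $x$, for which \eqref{eq:basic} holds with $\eps=0$.

Put $F_x:=c(x,\cdot)+L_x$. The function $F_{x'}-F_x$ is nonpositive at $y_j(x)$
and nonnegative at $y_j(x')$, and its gradient is $O(|x'-x|)$ on compact
subsets of $O$. Hence
\begin{equation}\label{eq:small}
(F_{x'}-F_x)(y_j(x))=o(|x'-x|)\qquad\text{as }x,x'\to\xb .
\end{equation}
With $D_h(s,t):=h(s)-h(t)-h'(t)(s-t)$ we may write
\[
F_x(y)=A_x(y)+D_h\big(\ell_x(y),t(x)\big),
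\]
where $A_x$ is affine and its gradient $g(x)$ is bounded on $K$. For $j\in J$,
inequality \eqref{eq:basic} becomes
\begin{equation}\label{eq:J}
(A_x-A_{x'})(y_j(x))\ge D_h\big(\ell_{x'}(y_j(x)),t(x')\big)\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 2: $A_x$ depends on only $d-1$ parameters.} Let
$e:=y_1(\xb)-y_2(\xb)$, and let $\Pi$ be the orthogonal projection on
$e^\perp$. Shift the centroid of $(y_j(x))_{j\in J}$ slightly along
$y_1(x)-y_2(x)$ to obtain a point $y_*(x)$ for which $e\cdot y_*(x)$ does not
depend on $x$. It is a convex combination of the $y_j(x)$, $j\in J$, with
weights at least $1/(2N)$. Define
\[
\zeta(x):=\Pi\big(y_*(x)+g(x)\big),\qquad\delta:=|\zeta(x)-\zeta(x')| .
\]
Since $y_*(x)-y_*(x')\in e^\perp$,
\[
(A_x-A_{x'})(y_*(x))+(A_{x'}-A_x)(y_*(x'))
=\Pi\big(g(x)-g(x')\big)\cdot\big(y_*(x)-y_*(x')\big).
\]
Both terms on the left are nonnegative by \eqref{eq:J}. Expanding $\delta^2$,
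we conclude that the right side is at most $\delta^2$, and that
$|\Pi(g(x)-g(x'))|\le\delta$. Using \eqref{eq:J} again,
\[
0\le(A_x-A_{x'})(y_j(x))\le2N\delta^2,\qquad j\in J .
\]
In particular $(g(x)-g(x'))\cdot(y_1(x)-y_2(x))=O(\delta^2)$, which controls
the remaining component of $g(x)-g(x')$. Together with \eqref{eq:J} and
$h''>0$, this gives
\begin{equation}\label{eq:delta}
A_x-A_{x'}=O(\delta)\ \text{ on }Q_x,\qquad
\ell_{x'}(y_j(x))-t(x')=O(\delta)\ \text{ for }j\in J .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} Any neighborhood of $\xb$ in $K$
has positive measure. For small $s$ it therefore contains at least a constant
times $s^{-d}$ points at mutual distance at least $s$. As $\zeta$ takes values
in a bounded subset of a $(d-1)$-dimensional space, two of them satisfy
$\delta=O(s^{d/(d-1)})$. So there is a sequence of pairs $x\ne x'$, tending to
$\xb$, along which $\delta=o(r)$, where $r:=|x'-x|$.

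Along this sequence put $m:=\ell_{x'}-\ell_x$, which is $O(r)$ on $Q_x$, and
$\sigma:=t(x')-t(x)$. By \eqref{eq:delta}, $m(y_j(x))=\sigma+o(r)$ for
$j\in J$, and so $\sigma=O(r)$. For $j\notin J$, write $s_j:=\ell_x(y_j(x))$
and $t:=t(x)$. Then \eqref{eq:small}, \eqref{eq:delta} and a first order
expansion of $D_h$ give
\[
\big(h'(s_j)-h'(t)\big)\,m(y_j(x))-h''(t)(s_j-t)\,\sigma=o(r).
\]
As $s_j-t$ has a nonzero limit, there are constants $\theta_j>0$ such that
\[
m(y_j(x))=\theta_j\sigma+o(r)\qquad\text{for all }j\le N.
\]
In case (B), all $\theta_j$ equal $1$. In case (A), we have
$\sum_j\rho_j(x)m(y_j(x))=m(x)=O(r^2)$, which forces $\sigma=o(r)$. In both
cases $m(y_i(x))-m(y_j(x))=o(r)$ for all $i,j$. Since $Q_x$ contains a fixed
ball, $p(x')-p(x)=\nabla m=o(r)$. This contradicts the invertibility of
$Dp(\xb)$.
\end{proof}

\begin{Lemma}\label{lem:line}
Let $d=2$. For Lebesgue-a.e.\ $x$, no spread of $x$ consists of two distinct
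points with gain zero.
\end{Lemma}

\begin{proof}
Otherwise apply Lemma \ref{lem:select} to such spreads. Let $x\in K$ be a
density point with $p(x)\ne0$, and let $e$ be a unit vector orthogonal to
$p(x)$. There are points $x'\in K$ with $x'\to x$ and $(x'-x)/|x'-x|\to e$.
Along this sequence
\[
p(x')\cdot e=|x'-x|\big(e\cdot Dp(x)e+o(1)\big),\qquad
p(x')\cdot(x'-x)=o(|x'-x|).
\]
Since $Dp(x)$ is definite, the lines which carry the segments $Q_x$ and
$Q_{x'}$ are eventually not parallel. They meet at
\[
m=x+\frac{p(x')\cdot(x'-x)}{p(x')\cdot e}\,e\longrightarrow x .
\]
So we can fix $x'$ for which $m$ is interior to both segments. Let
$\alpha,\alpha'$ be the laws with barycenter $m$ on the endpoints of
$Q_x,Q_{x'}$. Integrate \eqref{eq:basic} against $\alpha$, do the same for
$\alpha'$ with $x$ and $x'$ exchanged, add, and let $\eps\to0$. The affine
terms cancel. As $c(x,\cdot)$ is constant on $Q_x$ and $c(x',\cdot)$ is
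constant on $Q_{x'}$, we get
\[
\int c(x',\cdot)\,d\alpha+\int c(x,\cdot)\,d\alpha'\le c(x',m)+c(x,m).
\]
This contradicts Jensen's inequality, because both functions are convex and
$c(x',\cdot)$ is strictly convex on $Q_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Discard a $\mu$-null set of points $x$. If $\Gamma_x$ has affine hull $\R^d$,
then the gain is injective on $\Gamma_x$, by \eqref{eq:spread} and Lemma
\ref{lem:full}. Hence $Y=Z$ under $\P_x$, which proves the first claim. Let now
$d=2$, and suppose that the affine hull of $\Gamma_x$ is a line. This line
contains $x$, and $\Gamma_x$ has points on both sides of $x$. The gain is
either injective on the line or identically zero, and Lemma \ref{lem:line}
excludes the latter. The case $\Gamma_x=\{x\}$ is trivial. Thus $Y=Z$ almost
surely, and $\P=\P_*$ by Theorem \ref{thm:main}.
\end{proof}

\begin{Remark}
Let $d=2$, let $\mu_0\preceq\dots\preceq\mu_n$ with $\mu_0,\dots,\mu_{n-1}$
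absolutely continuous, and consider a sum $\sum_kc^k(X_{k-1},X_k)$ of payoffs
of type (A) or (B) which satisfy the standing assumption. An example is a
discretely monitored basket variance swap. The Markov concatenation of the
one-period maximizers attains the sum of the one-period values. Hence any
maximizing martingale is optimal in every period. Given its whole past, $X_k$
then lives on the vertices of a simplex determined by $X_{k-1}$, and the
martingale property fixes the weights. So the maximizing model is unique, and
it is a trinomial Markov chain.
\end{Remark}

We finish by showing that the restriction to $d\le2$ in Theorem
\ref{thm:plane} is sharp.

\begin{Proposition}\label{prop:example}
Let $d\ge3$ and $c(x,y)=(x\cdot(y-x))^2$. There are compactly supported,
absolutely continuous $\mu\preceq\nu$ for which $\mathbf P$ has infinitely many
maximizers.
\end{Proposition}

\begin{proof}
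It suffices to treat $d=3$. For larger $d$, multiply both marginals by the same
uniform law on a cube; every martingale coupling leaves the additional
coordinates fixed.

Let $\xb:=e_1$, $a:=e_2$ and $\Psi(s):=-\frac58s_1+\frac12s_2-s_1^2-s_2^2$. By
the implicit function theorem, the equations
\[
|s|=1,\qquad x\cdot s=0,\qquad\Psi(s)=|x-a|^2-2
\]
define a smooth map $s(x)$ near $\xb$ with $s(\xb)=e_3$. Write $v:=x-a$ and
$b:=\nabla\Psi(s(x))$. The derivative $\dot s$ in a direction $\xi$ satisfies
\begin{equation}\label{eq:sdot}
s\cdot\dot s=0,\qquad x\cdot\dot s=-s\cdot\xi,\qquad b\cdot\dot s=2v\cdot\xi .
\end{equation}
In particular $s$ is a submersion into the sphere. Decompose
$v=\alpha x+\beta b+\kappa s$, and set
\[
\sigma:=-\frac\beta{x\cdot v},\qquad\tau:=-\frac\alpha{2\,x\cdot v},\qquad
T(x):=a+\sigma v-\tau s .
\]
At $\xb$ we have $(\alpha,\beta,\kappa)=(-\frac14,-2,0)$, $\sigma=2$ and
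$\tau=\frac18$. The function
\[
F_x(y):=s(x)\cdot w+(x\cdot w)^2,\qquad w:=y-a,
\]
differs from $c(x,y)$ by an affine function of $y$. We claim that, for $x,x'$
in a small closed ball $U$ around $\xb$,
\begin{equation}\label{eq:contact}
F_{x'}\le F_x\qquad\text{on}\quad
\{T(x)\}\cup\{a+r\,s(x):0\le r\le\tfrac14\}.
\end{equation}

For $w=rs(x)$, use $x'\perp s(x')$ and $|x'|^2\le2$ to obtain
\[
(x'\cdot w)^2\le|x'|^2\big(r^2-(s(x')\cdot w)^2\big)\le r-s(x')\cdot w .
\]
Hence $F_{x'}(y)\le r=F_x(y)$ on the segment.

For $w=\sigma v-\tau s$, \eqref{eq:sdot} shows that the derivative of
$x'\mapsto F_{x'}(y)$ at $x$, in the direction $\xi$, is
\[
w\cdot\dot s+2(x\cdot w)(w\cdot\xi)
=\sigma\big(2\beta v-\alpha s+2(x\cdot v)(\sigma v-\tau s)\big)\cdot\xi=0 .
\]
We compute the second derivative at $x=\xb$. There
$w=2v-\frac18s=-\frac12x-4b-\frac18s$, and
\[
s\cdot\ddot s=-|\dot s|^2,\quad x\cdot\ddot s=-2\xi\cdot\dot s,\quad
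b\cdot\ddot s=2|\xi|^2+2|\dot s|^2,\quad
w\cdot\xi=\tfrac12(\dot s_2-\dot s_1).
\]
So the second derivative is
\[
w\cdot\ddot s+2(w\cdot\xi)^2
\le\xi\cdot\dot s-8|\xi|^2-\big(8-\tfrac18-1\big)|\dot s|^2\le-7|\xi|^2 .
\]
If $U$ is small, then $x'\mapsto F_{x'}(T(x))$ has negative definite Hessian on
$U$ for every $x\in U$. Its critical point $x$ is thus its maximum, and
\eqref{eq:contact} is proved. Differentiating the critical point equation also
shows that $DT$ is invertible.

Let $\mu$ be uniform on $U$. Given $X=x$, let $Y=T(x)$ with probability
$1/\sigma$. Otherwise let $Y=a+Rs(x)$, where $R$ has the affine density $f_x$
on $[0,\frac14]$ with mean $\tau/(\sigma-1)$. This mean is close to $\frac18$,
so $f_x\ge1$ for small $U$. By construction $\E[Y|X]=X$. The law $\nu$ of $Y$
is absolutely continuous, because $T$ and $(x,r)\mapsto rs(x)$, $r>0$, are
submersions.

On $\Mc(\mu,\nu)$, the expectations of $c(X,Y)$ and $F_X(Y)$ differ by a
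constant, and the latter is at most $\nu(\max_{x\in U}F_x)$. Hence every
coupling in $\Mc(\mu,\nu)$ whose kernels live on the sets in
\eqref{eq:contact} is a maximizer.

Since $s$ is a submersion into a surface, $X$ is not a function of $s(X)$. So
there is a bounded function $\vartheta$, not $\mu$-a.e.\ zero, with
$\E[\vartheta(X)|s(X)]=0$. Let $\chi\ne0$ be a continuous function on
$[0,\frac14]$ with $\int\chi(r)\,dr=\int r\chi(r)\,dr=0$. For small $\eps$,
replace $f_x$ by
\[
f_x+\eps\,\frac{\vartheta(x)}{1-1/\sigma(x)}\,\chi .
\]
This preserves the martingale property and both marginals, and it gives a
different maximizer for each $\eps$.
\end{proof}

\end{document}
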